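# Failure of $W^{2,\infty}$ stability for the three dimensional steady Prandtl equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Theorem 1.1 of Shen, Wang and Yang (arXiv:2506.04578) states that monotone two dimensional boundary layers, including the Blasius layer, are stable in $W^{2,\infty}$ under three dimensional perturbations of the inflow data. We show that this statement is false, so it cannot be proved at full strength. For every admissible background there are smooth compatible data, arbitrarily small in the sense of that theorem, for which no solution lies in a prescribed ball of $W^{2,\infty}$. The cause is the lift-up effect, which costs one tangential derivative. We also give a short proof of the stated conclusion, with a linear rate, for data without secondary flow.

## 1. Introduction

Prandtl's equation describes the thin layer in which a slightly viscous fluid adjusts to a no-slip wall. Its solvability in three dimensions is among the open problems listed by Oleinik and Samokhin [14]. For a constant outer flow $(U,U)$ with $U>0$, the steady problem is

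$$
\left\{\begin{aligned}
&uu_x+vu_y+wu_z=u_{zz},\qquad uv_x+vv_y+wv_z=v_{zz}&&\text{in }\Omega,\\
&u_x+v_y+w_z=0&&\text{in }\Omega,\\
&(u,v,w)|_{z=0}=0,\qquad \lim_{z\to\infty}(u,v)=(U,U),\\
&(u,v)=(u_{bd},v_{bd})&&\text{on }\Gamma\times[0,\infty).
\end{aligned}\right.\tag{1.1}
$$

Here $\Omega=(0,X]\times(0,Y]\times(0,\infty)$, and $\Gamma$ consists of the sides $\{x=0\}$ and $\{y=0\}$ of $D=[0,X]\times[0,Y]$.

As in [16], the background flow is $(\bar u,\bar u,\bar w)$, where $(\bar u,\bar w)$ is a smooth solution of the two dimensional equation in the variables $(\frac{x+y}2,z)$. It is assumed that, for some $m_0>0$,

$$
\bar u_z\ge c\,e^{-m_0z^2},\qquad |\partial_{x,y,z}^{\gamma}\bar u|\le C_\gamma e^{-\frac23m_0z^2}\quad(|\gamma|\ge1).\tag{1.2}
$$

The main example is the Blasius profile.

Below, $\partial^\alpha$ denotes a derivative in the two tangential variables, and $\hat z=\min\{z,1\}$. Constants depend on $X$, $Y$, the background and fixed auxiliary functions.

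### 1.1. Main Result

We call the data *smooth and compatible* if they are the restriction of a pair $(\tilde u,\tilde v)\in C^\infty(D\times[0,\infty))$ with three properties.

1. The pair vanishes at $z=0$.
2. With $\tilde w=-\int_0^z(\tilde u_x+\tilde v_y)\,dz'$, both momentum equations hold to infinite order on $\Gamma\times[0,\infty)$.
3. On $\Gamma$, $\partial^\alpha(\tilde u-\bar u,\tilde v-\bar u)\to0$ as $z\to\infty$, for $|\alpha|\le2$.

The smallness condition is

$$
|\partial_z\partial^\alpha(\tilde u-\bar u,\ \tilde v-\bar u)|\le\delta\,\hat z\,e^{-m_0z^2}\quad\text{on }\Gamma\times[0,\infty),\qquad|\alpha|\le2.\tag{1.3}
$$

As in [16], it includes the derivatives normal to the inflow faces, which the equations determine from the data. The weight agrees with the one in [16] up to constant factors.

By a *solution* we mean a solution of (1.1) for which

$$\mathcal N(u,v):=\|(u-\bar u,\ v-\bar u)\|_{W^{2,\infty}(\Omega)}<\infty .$$

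The first derivatives of $u,v$ are then Lipschitz. The momentum equations show that $u_{zz},v_{zz}$ are continuous, so (1.1) holds pointwise up to the boundary.

Theorem 1.1 of [16] asserts the following. If $l>1$ and $\varepsilon$ is small, then smooth compatible data satisfying (1.3) with $\delta=\varepsilon^l$ have a unique solution with $\mathcal N\le\varepsilon$. Our first result disproves this.

**Theorem 1.1.** *Let $X,Y>0$, and let the background satisfy (1.2). For every $\delta>0$ and every $R>0$ there are smooth compatible data satisfying (1.3) for which (1.1) has no solution with $\mathcal N\le R$. Their extension $(\tilde u,\tilde v)$ equals $(\bar u,\bar u)$ near the wall $\{z=0\}$ and near the face $\{y=0\}$.*

The assertion does hold when the incoming flow has the direction of the background at every height.

**Theorem 1.2.** *Under (1.2) there are $\delta_0,\varepsilon_0,C>0$ with the following property. If smooth compatible data satisfy $u_{bd}=v_{bd}$ and (1.3) with $\delta\le\delta_0$, then (1.1) has a solution with $\mathcal N\le C\delta$. It is the only solution with $\mathcal N\le\varepsilon_0$.*

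For $\delta=\varepsilon^l$ and $\varepsilon$ small depending on $l$, this gives $\mathcal N\le\varepsilon$. We do not decide whether data with $u_{bd}\ne v_{bd}$ are stable when they are small in a norm with three or more tangential derivatives.

**Remark 1.3.** The hypothesis in [16] also lists the wall among the faces on which (1.3) is imposed, although (1.1) does not prescribe $u_z,v_z$ there. The extension in Theorem 1.1 satisfies (1.3) on the wall too. Prescribing the wall shear as an additional boundary condition would not help, because Theorem 1.1 excludes solutions with any wall shear.

**Remark 1.4.** One invalid step in [16] occurs in Step 5 of the proof of Theorem 6.1, which treats the lost tangential derivative. A positive lower bound for $-\partial_yF$ on an interval $(y_1,y_2)$ is used there as a lower bound for $-\partial_yF_+$. The latter vanishes wherever $F<0$. Our proofs do not rely on this observation.

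### 1.2. Methodologies of the Proof

Let $q=v-u$ be the secondary flow, and let $\eta=y-x$ label the background streamlines. Take suitable averages in $z$ of $u-\bar u$ and of $q$, and call them $I$ and $J$. Close to the inflow face, (1.1) reduces up to small errors to

$$I_x+J_\eta=0,\qquad J_x=0 .$$

Thus $I=I|_{x=0}-xJ_\eta$. Two derivatives of $I$ require three derivatives of $J$, whereas (1.3) controls only two. A bump in $q$ of width $k^{-1}$ and height $\delta k^{-2}$ should therefore produce $I_{\eta\eta}\sim\delta kx$.

No existence theory is needed to justify this. The bound on $\mathcal N$ that we wish to contradict controls all the errors for $x\le k^{-3/4}$.

The data need some care. The weight in (1.3) decays faster than $\bar u_{zz}$ can, so we arrange that $w-\bar w$ and its first normal derivative vanish for large $z$ on the inflow face. A small correction of $u$ near the wall achieves this.

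When $q=0$, the von Mises transformation applies along each background streamline. One barrier function then controls all tangential derivatives up to order two.

### 1.3. Existing literature

In two dimensions, steady solutions were constructed by Oleinik with the von Mises transformation and the maximum principle [14], and Section 5 follows that method. Higher regularity is proved in [3, 17], and downstream convergence to the Blasius profile in [15, 7]. For axisymmetric steady flow with swirl, see [4].

For unsteady flow without monotonicity, ill-posedness was shown by Gérard-Varet and Dormy [2]; see also [5]. In three dimensions, Liu, Wang and Yang proved well-posedness when the direction of the tangential velocity is independent of height [12], and ill-posedness around shear flows without this structure [11]. These are the closest earlier results, and Theorem 1.2 uses the same structural condition. The instability in Theorem 1.1 differs from theirs: it is algebraic, and it occurs at a background that has the structure. Gevrey data are treated in [10].

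The mechanism itself is classical. It is the lift-up effect of Ellingsen and Palm [1] and Landahl [9], which Luchini [13] studied within the steady boundary layer equations. The unknown $q$, and the recovery of normal derivatives after division by $u^2$, also appear in [16]. Our contribution is to turn lift-up into a nonlinear counterexample that meets the hypotheses of [16].

Section 2 reduces Theorem 1.1 to a quantitative statement, whose two parts are proved in Sections 3 and 4. Section 5 proves Theorem 1.2, with the supporting calculations in the Appendix.

## 2. Reduction of Theorem 1.1

### 2.1. Change of variables

In Sections 2–4 we use the variables $(x,\eta,z)$ and the unknown $q=v-u$. The equations become

$$
uu_x+qu_\eta+wu_z=u_{zz},\qquad uq_x+qq_\eta+wq_z=q_{zz},\qquad u_x+q_\eta+w_z=0.\tag{2.1}
$$

The background solves them with $\bar q=0$. Where $u>0$, set $r=q/u$ and $\omega=w/u$. Then (2.1) is equivalent to

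$$
\left\{\begin{aligned}
u_x&=u_{zz}/u-ru_\eta-\omega u_z,\\
r_x&=u^{-3}(u^2r_z)_z-rr_\eta-\omega r_z,\\
\omega_z&=-u_{zz}/u^2-r_\eta .
\end{aligned}\right.\tag{2.2}
$$

The function $\bar\omega=\bar w/\bar u$ is smooth and vanishes at $z=0$.

**Lemma 2.1.** *Let $u_0(\eta,z)$ and $r_0(\eta,z)$ be smooth, with $u_0>0$ for $z>0$. Suppose $(u_0-\bar u|_{x=0},r_0)$ is supported in a compact subset of $(0,Y)\times(0,\infty)$. Prescribe $(u,q)=(u_0,u_0r_0)$ on $x=0$, and the background on $y=0$.*

*These data have an extension with properties 1 and 2 that equals the background near $z=0$ and near $y=0$. Every solution with these data has the same first derivatives at $x=0$ as this extension.*

*Proof.* Write the last equation of (2.2) as

$$
\omega-\bar\omega=-\int_0^z\Big(\frac{u_{zz}}{u^2}-\frac{\bar u_{zz}}{\bar u^2}+r_\eta\Big)dz'.\tag{2.3}
$$

Together with the first two equations, this recursively determines a formal power series in $x$. Choose $z_0>0$ and a compact interval $K\subset(0,Y)$ such that the perturbation is supported in $K\times[z_0,\infty)$. By induction, every coefficient agrees with that of the background outside this set. In particular, no singularity arises at $z=0$.

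Borel's lemma [6, Theorem 1.2.6] sums the difference of the two series to a smooth function supported in $\{\eta\in K,\ z\ge z_0\}$. Adding the background gives the extension.

For a solution, $u_x+q_\eta$ is Lipschitz and vanishes on the wall. Hence $w=O(z^2)$, and $\omega\to0$ as $z\to0$ on the face $x=0$. So (2.3) holds on that face, and (2.2) gives the same $u_x$ and $r_x$ as the formal series. ∎

### 2.2. Theorem 2.2 to Theorem 1.1

Fix $y_0\in(0,Y)$ and a nonzero $\varphi\in C_c^\infty(-1,1)$. Put $\varphi_k(\eta)=\varphi(k(\eta-y_0))$.

**Theorem 2.2.** *There are $k_0,c,C>0$ such that, for $k\ge k_0$ and $0<a\le k^{-2}$, one can find data as in Lemma 2.1 with the following properties.*

*(a) They are smooth and compatible, and satisfy (1.3) with $\delta=Cak^2$.*

*(b) Every solution with these data satisfies $(1+\mathcal N)^2\ge c\,ak^{9/4}$.*

Take $a=k^{-17/8}$. As $k\to\infty$, we have $ak^2\to0$ and $ak^{9/4}\to\infty$. Theorem 1.1 follows.

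## 3. Construction of the boundary data

We place the secondary flow in a layer $\sigma<z<2\sigma$ and a correction of $u$ in the layer $0<z<\sigma$. All quantities in this section belong to the formal series of Lemma 2.1 and are evaluated at $x=0$.

### 3.1. The lower layer

For $h_1,h_2\in C_c^\infty(0,\sigma)$ and small $b\in\mathbb R^2$, take $u_0=\bar u+b_1h_1+b_2h_2$ and $r_0=0$. Then $r\equiv0$, and $\eta$ is only a parameter in (2.2). Define

$$F(\eta,b)=(F_0,F_1)=\big(\omega-\bar\omega,\ \partial_x(\omega-\bar\omega)\big)\big|_{z=\sigma}.$$

The map $F$ is smooth, and $F(\eta,0)=0$.

**Lemma 3.1.** *One can choose $\sigma,h_1,h_2$ so that $\partial_bF(y_0,0)$ is invertible.*

*Proof.* When $r=0$, (2.2) is invariant under

$$(u,\omega)\mapsto\big(\sigma^{-1}u(\sigma^3x,\sigma z),\ \sigma^2\omega(\sigma^3x,\sigma z)\big).$$

Take $h_i(z)=\sigma H_i(z/\sigma)$ with fixed $H_i\in C_c^\infty(0,1)$. After rescaling, the layer is $(0,1)$, and $F_0,F_1$ are multiplied by nonzero constants.

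As $\sigma\to0$, the rescaled background at $x=0$, $\eta=y_0$ converges in $C^\infty[0,1]$ to $(\lambda z,0)$, where $\lambda=\bar u_z(0,y_0,0)>0$. The matrix $\partial_bF$ depends continuously on the background. It therefore suffices to treat $(\bar u,\bar\omega)=(\lambda z,0)$.

Denote by a dot the first variation in a direction $H$, and put $e=H''/(\lambda z)^2$. By (2.2) and (2.3),

$$\dot\omega=-\int_0^ze\,dz',\qquad \dot u_x=\lambda\Big(ze+\int_0^ze\,dz'\Big),\qquad \partial_z^2\dot u_x=\lambda(ze''+3e').$$

Integration by parts gives

$$
\dot F_0=-\frac6{\lambda^2}\int_0^1\frac H{z^4}\,dz,\qquad
\dot F_1=-\int_0^1\frac{\partial_z^2\dot u_x}{(\lambda z)^2}\,dz=-\frac8\lambda\int_0^1\frac e{z^3}\,dz=-\frac{240}{\lambda^3}\int_0^1\frac H{z^7}\,dz .
$$

These two functionals are linearly independent, so suitable $H_1,H_2$ exist. ∎

### 3.2. Proof of Theorem 2.2(a)

For $G\in C_c^\infty(\sigma,2\sigma)$ and $b(\eta)$ to be chosen, set

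$$
u_0=\bar u+b_1(\eta)h_1(z)+b_2(\eta)h_2(z),\qquad r_0=\beta(\eta)G'(z),\qquad\beta=a\varphi_k .\tag{3.1}
$$

*Step 1. The upper layer.* Suppose that $F_0(\eta,b(\eta))\equiv0$. For $z\ge\sigma$ we have $u=\bar u$, and (2.2)–(2.3) give

$$
\begin{aligned}
\omega-\bar\omega&=-\beta'G,\qquad u_x-\bar u_x=\beta'G\bar u_z-\beta G'\bar u_\eta,\\
r_x&=\beta\big[\bar u^{-3}(\bar u^2G'')_z-\bar\omega G''\big]+\beta\beta'(GG''-G'^2).
\end{aligned}
$$

All three vanish for $z\ge2\sigma$. Differentiating the last equation of (2.2) in $x$ yields, for $z\ge\sigma$,

$$\partial_z\partial_x(\omega-\bar\omega)=-\partial_\eta r_x-\bar u^{-2}\partial_z^2(u_x-\bar u_x)+2\bar u_{zz}\bar u^{-3}(u_x-\bar u_x).$$

We integrate over $(\sigma,2\sigma)$ and use $\int GG''=-\int G'^2$. For $z\ge2\sigma$ this gives

$$
\partial_x(\omega-\bar\omega)=F_1(\eta,b)+P(\eta),\qquad P=\mu_1\beta'+\mu_0\beta+(\beta^2)''\int G'^2dz .\tag{3.2}
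$$

Here $\mu_0(\eta),\mu_1(\eta)$ are smooth, independent of $a$ and $k$, and linear in $G$.

*Step 2. Choice of $G$ and $b$.* Fix $G\ne0$ with $\mu_1(y_0)=0$, which is a single linear condition. Then $|\mu_1|\le C/k$ on the support of $\beta$. Since $ak^2\le1$, we obtain $|\partial_\eta^jP|\le C_jak^j$.

By Lemma 3.1 and the implicit function theorem, there is a smooth map $\mathcal B$ near $(y_0,0)$ with

$$F(\eta,\mathcal B(\eta,p))=(0,-p),\qquad\mathcal B(\eta,0)=0 .$$

For large $k$, set $b(\eta)=\mathcal B(\eta,P(\eta))$ near $y_0$ and $b=0$ elsewhere. Then $b$ is supported in $|\eta-y_0|\le1/k$, and $|\partial_\eta^jb|\le C_jak^j$. In particular, $u_0>0$ for $z>0$, and Lemma 2.1 applies.

*Step 3. Size of the data.* By Steps 1 and 2, both $\omega-\bar\omega$ and $\partial_x(\omega-\bar\omega)$ vanish for $z\ge2\sigma$. Differentiating the first two equations of (2.2) in $x$ shows that $u_{xx}=\bar u_{xx}$ and $r_{xx}=0$ there. Thus, for $i\le2$, the functions $\partial_x^i(u-\bar u,r)$ are supported in a fixed interval $z_0\le z\le2\sigma$ with $z_0>0$.

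Each use of (2.2)–(2.3) replaces one $x$-derivative by $z$-derivatives and at most one $\eta$-derivative. After the background is subtracted, every term contains a factor of the perturbation. Induction on $i$ therefore gives

$$
|\partial_x^i\partial_\eta^j\partial_z^n(u-\bar u,\ q)|\le C_{ijn}\,ak^{i+j}\qquad(x=0,\ z\le2\sigma).\tag{3.3}
$$

The weight in (1.3) is bounded below on $[z_0,2\sigma]$. Hence property 3 holds, and (1.3) holds with $\delta=Cak^2$. ∎

## 4. Second order derivative estimates

We prove Theorem 2.2(b). Let $(u,v,w)$ be a solution with the data (3.1), and put

$$M=1+\mathcal N,\qquad f=u-\bar u,\qquad g=w-\bar w,\qquad\tau=k^{-3/4}.$$

We work in the box $0\le x\le\tau$, $|\eta-y_0|\le1/k$, $0\le z\le2\sigma$. It lies in $\overline\Omega$ for large $k$.

*Step 1. Size of the errors.* By Lemma 2.1 and (3.3), at $x=0$ we have $|(f,q)|\le Ck^{-2}$ and $|\nabla(f,q)|\le Ck^{-1}$. Since $k^{-1}\le\tau$, Taylor's formula in $x$ and the identity $g=-\int_0^z(f_x+q_\eta)\,dz'$ give

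$$
|f|+|q|\le CM\tau^2,\qquad|\nabla f|+|\nabla q|+|g|\le CM\tau .\tag{4.1}
$$

Subtracting the background equation from (2.1), we find

$$
\begin{aligned}
\bar uf_x+\bar u_zg&=f_{zz}-\bar wf_z-\big[f\bar u_x+q\bar u_\eta+ff_x+qf_\eta+gf_z\big],\\
\bar uq_x&=q_{zz}-\bar wq_z-\big[fq_x+qq_\eta+gq_z\big].
\end{aligned}\tag{4.2}
$$

Both brackets are $O(M^2\tau^2)$ by (4.1).

*Step 2. Averaging in $z$.* Let $\theta=G'$, and define

$$I(x,\eta)=\int\Big(\theta+\frac{\bar u}{\bar u_z}\theta'\Big)f\,dz,\qquad J(x,\eta)=\int\theta q\,dz .$$

Multiply the two equations in (4.2) by $\theta'/\bar u_z$ and $\theta/\bar u$, respectively, and integrate in $z$. After integration by parts, the terms containing $f_{zz},f_z,q_{zz},q_z$ outside the brackets are $O(M\tau^2)$. Moreover,

$$\int\theta'g\,dz=-\int\theta g_z\,dz=\int\theta(f_x+q_\eta)\,dz .$$

When $\partial_x$ falls on the coefficient in $I$, the resulting term is also $O(M\tau^2)$. Hence

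$$
I_x+J_\eta=O(M^2\tau^2),\qquad J_x=O(M^2\tau^2).\tag{4.3}
$$

*Step 3. Testing in $\eta$.* Set $E(x)=\int I\,\varphi_k'''\,d\eta$. Note that $\|\varphi_k^{(j)}\|_{L^1}=C_jk^{j-1}$. Since $I_\eta$ is Lipschitz with constant $CM$, two integrations by parts give

$$|E(x)|\le CM.\tag{4.4}$$

On the other hand, (4.3) and $k\tau\ge1$ imply

$$
E'(x)=\int J(x,\eta)\varphi_k^{(4)}d\eta+O(M^2\tau^2k^2)=\int J(0,\eta)\varphi_k^{(4)}d\eta+O(M^2\tau^3k^3).
$$

By (3.1), $J(0,\eta)=a\varphi_k(\eta)\nu(\eta)$, where $\nu=\int\bar u|_{x=0}\,G'^2dz$ is smooth and positive. For large $k$,

$$\int J(0,\eta)\varphi_k^{(4)}d\eta=ak^3\nu(y_0)\int(\varphi'')^2+O(ak^2)\ge c\,ak^3 .$$

Integrate $E'$ over $[0,\tau]$ and use (4.4):

$$c\,ak^3\tau\le CM+CM^2\tau^4k^3 .$$

Since $\tau^4k^3=1$ and $M\ge1$, this says that $M^2\ge c\,ak^{9/4}$. Theorems 2.2 and 1.1 are proved. ∎

## 5. Maximum principle for data without secondary flow

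We return to the variables $(x,y,z)$ and write $s=(x+y)/2$ and $\partial_s=\partial_x+\partial_y$. Assume the hypotheses of Theorem 1.2.

For small $\delta$, (1.3) gives $\tilde u,\tilde v\ge c\hat z$ on $\Gamma$. The difference $\tilde v-\tilde u$ vanishes on $\Gamma$. It also solves, to infinite order, a homogeneous linear equation whose normal derivative has a nonzero coefficient for $z>0$. Hence it vanishes to infinite order on $\Gamma$. We therefore seek a solution with $v=u$:

$$u\,\partial_su+wu_z=u_{zz},\qquad w=-\int_0^z\partial_su\,dz'.\tag{5.1}$$

### 5.1. Equations

Introduce the von Mises variables

$$\psi=\int_0^zu\,dz',\qquad V(x,y,\psi)=u(x,y,z),\qquad W=V^2 .$$

For $i\in\{x,y\}$, differentiation at fixed $\psi$ corresponds to

$$\nabla_i=\partial_i-\kappa_i\partial_z,\qquad\kappa_i=u^{-1}\int_0^z\partial_iu\,dz' .$$

Equation (5.1) becomes

$$
\partial_sW=VW_{\psi\psi},\qquad\text{equivalently}\qquad W_{\psi\psi}=2\partial_sV .\tag{5.2}
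$$

Let $\bar V,\bar W$ and $\tilde V,\tilde W$ be the transforms of $\bar u$ and $\tilde u$. The coefficients $\bar\kappa_i$ are smooth, bounded with all derivatives, and zero at $z=0$. So (1.2) gives

$$
\bar W\sim\min\{\psi,1\},\qquad|\partial^\alpha\bar V|\le C_\alpha\bar Ve^{-\psi}\quad(|\alpha|\ge1).\tag{5.3}
$$

Put $\rho=\psi e^{-\psi}$, so that $\rho\le C\bar W$, and write $|\Phi|_2=\max_{|\alpha|\le2}|\partial^\alpha\Phi|$. The following lemma is proved in the Appendix.

**Lemma 5.1.** *For small $\delta$ and every $n\ge2$, equation (5.2) has a smooth positive solution $W_n$ on $D\times[1/n,n]$ with $W_n=\tilde W$ on $\Gamma$. It satisfies*

$$|W_n-\bar W|_2\le C_1\delta\rho\qquad\text{on }\ \big(\Gamma\times[1/n,n]\big)\cup\big(D\times\{1/n,n\}\big),$$

*with $C_1$ independent of $n$.*

### 5.2. Uniform estimates

**Proposition 5.2.** *For small $\delta$, we have $|W_n-\bar W|_2\le C\delta\rho$ on $D\times[1/n,n]$, uniformly in $n$.*

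*Proof.* Drop the index $n$. Set $\Phi=W-\bar W$ and $L=\partial_s-V\partial_\psi^2$. Differentiating $W_{\psi\psi}=W^{-1/2}\partial_sW$ gives $L\partial^\alpha W=N_\alpha[W]$, where $N_0=0$ and

$$
N_i=\frac{W_sW_i}{2W},\qquad N_{ij}=\frac{W_sW_{ij}+W_iW_{sj}+W_jW_{si}}{2W}-\frac{3W_sW_iW_j}{4W^2}.
$$

The same identities hold for $\bar W$, with $\bar V$ in place of $V$. Therefore

$$L\partial^\alpha\Phi=N_\alpha[W]-N_\alpha[\bar W]+2(V-\bar V)\,\partial^\alpha\partial_s\bar V,\qquad|\alpha|\le2 .$$

Each $N_\alpha$ is homogeneous of degree one in $(\partial^\gamma W)_{|\gamma|\le2}$. Also $|V-\bar V|\le|\Phi|/\bar V$. By (5.3), there is a constant $K_1$ such that

$$
|L\partial^\alpha\Phi|\le K_1|\Phi|_2\quad\text{and}\quad V\le2U\qquad\text{wherever }|\Phi|_2\le\bar W/2 .\tag{5.4}
$$

Let $B=2C_1\delta e^{\Lambda s}\rho$ with $\Lambda=K_1+2U+1$. Take $\delta$ so small that $B\le\bar W/2$.

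Suppose that $|\Phi|_2\ge B$ somewhere, and choose such a point with $s$ minimal. By Lemma 5.1, this point has $x,y>0$ and $1/n<\psi<n$. There $|\Phi|_2=B$, so $\pm\partial^\alpha\Phi=B$ for some sign and some $\alpha$. Minimality gives

$$\partial_s(\pm\partial^\alpha\Phi-B)\ge0,\qquad\partial_\psi^2(\pm\partial^\alpha\Phi-B)\le0 .$$

Since $\rho''\le\rho$, it follows that

$$\pm L\partial^\alpha\Phi\ge LB\ge(\Lambda-2U)B>K_1B .$$

This contradicts (5.4). ∎

### 5.3. Proof of Theorem 1.2

*Step 1. Existence.* For $|\alpha|\le2$, $\partial^\alpha V$ is homogeneous of degree $1/2$ in the derivatives of $W$. So Proposition 5.2 gives

$$|V_n-\bar V|_2\le C\delta\rho/\bar V\le C\delta .\tag{5.5}$$

By (5.2), $|\partial^\gamma(W_n-\bar W)_{\psi\psi}|\le C\delta$ for $|\gamma|\le1$. Interpolation on unit intervals in $\psi$ then gives

$$|\partial^\gamma(W_n-\bar W)_\psi|\le C\delta,\qquad|\gamma|\le1 .\tag{5.6}$$

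Thus $W_n-\bar W$ is uniformly bounded in $W^{2,\infty}$. A subsequence of $W_n$ converges in $C^1_{\rm loc}$ to a solution $W$ of (5.2) on $D\times(0,\infty)$. The limit equals $\tilde W$ on $\Gamma$, and it satisfies the bounds of Proposition 5.2, (5.5) and (5.6).

Define $u$ by

$$u(x,y,Z)=V(x,y,\psi),\qquad Z=\int_0^\psi V^{-1}d\psi' .$$

Then $u$ solves (5.1), vanishes on the wall, tends to $U$, and takes the data. Subsection 6.3 shows that $\|u-\bar u\|_{W^{2,\infty}}\le C\delta$.

*Step 2. Uniqueness.* Let $(u',v',w')$ be a solution with $\mathcal N\le\varepsilon_0$. For small $\varepsilon_0$, we have $u',v'\ge c\hat z$ and $|w'|\le Cz\hat z$.

The bounded function $q=v'-u'$ vanishes on the wall and on $\Gamma$. It satisfies $\mathcal Lq=0$, where

$$\mathcal L=u'\partial_x+v'\partial_y+w'\partial_z-\partial_z^2 .$$

For large $\Lambda$, we have $\mathcal L\big(e^{\Lambda s}(1+z)\big)>0$ when $z>0$. Hence $\pm q-\epsilon e^{\Lambda s}(1+z)$ has no positive maximum for any $\epsilon>0$. It follows that $q=0$.

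The transform $W'$ of $u'$ therefore solves (5.2), and

$$(\partial_s-V'\partial_\psi^2)(W'-W)=\frac{W_{\psi\psi}}{V+V'}\,(W'-W).$$

The coefficient on the right is bounded, because $|W_{\psi\psi}|=|\partial_sW|/V\le CV$. The difference $W'-W$ is bounded and vanishes on $\Gamma$ and at $\psi=0$. For large $\Lambda$, the function $\pm e^{-\Lambda s}(W'-W)-\epsilon(1+\psi)$ has no positive maximum. Thus $W'=W$, and $u'=u$. ∎

## 6. Appendix

### 6.1. Transformation of the boundary data

We show that

$$|\tilde W-\bar W|_2\le C\delta\rho\qquad\text{on }\Gamma\times(0,\infty).\tag{6.1}$$

Let $f=\tilde u-\bar u$. Integrate (1.3) from $z=0$ and from $z=\infty$, and use (5.1) for $f_{zz}$. On $\Gamma$ this gives

$$|\partial^\alpha f|\le C\delta\hat ze^{-Uz},\qquad|\partial^\alpha f_z|+|f_{zz}|\le C\delta e^{-Uz}\qquad(|\alpha|\le2).$$

We have

$$\partial_j\kappa_i=\frac1u\int_0^z\partial_i\partial_ju\,dz'-\kappa_i\frac{\partial_ju}u,\qquad\partial_z\kappa_i=\frac{\partial_iu-\kappa_iu_z}u .$$

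Consequently,

$$|\tilde\kappa_i-\bar\kappa_i|+|\partial_j(\tilde\kappa_i-\bar\kappa_i)|\le C\delta\hat z,\qquad|\partial_z(\tilde\kappa_i-\bar\kappa_i)|\le C\delta .$$

Insert these bounds into $\nabla_iu=\partial_iu-\kappa_iu_z$ and

$$\nabla_j\nabla_iu=\partial_i\partial_ju-(\partial_j\kappa_i)u_z-\kappa_i\partial_ju_z-\kappa_j\big(\partial_iu_z-(\partial_z\kappa_i)u_z-\kappa_iu_{zz}\big).$$

We obtain $|\tilde\nabla^\alpha\tilde u-\bar\nabla^\alpha\bar u|\le C\delta\hat ze^{-Uz}$ at equal heights $z$.

Since $|\int_0^zf\,dz'|\le C\delta\hat z^2$, the two heights that correspond to the same $\psi$ differ by at most $C\delta\hat z$. Also $|\partial_z\bar\nabla^\alpha\bar u|\le Ce^{-Uz}$. Hence

$$|\tilde V-\bar V|_2\le C\delta\hat ze^{-Uz},\qquad|\tilde W-\bar W|_2\le C\delta\hat z^2e^{-Uz}.$$

Now (6.1) follows from $\hat z^2\le C\psi$ and $\psi\le Uz+C$.

### 6.2. Proof of Lemma 5.1

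*Step 1. Values at $\psi=1/n$ and $\psi=n$.* For $\psi\in[1/n,n]$, the function $\tilde W$ is smooth near $\Gamma$ and solves (5.2) to infinite order on $\Gamma$. Fix $\psi_0\in\{1/n,n\}$ and put $h=(\tilde W-\bar W)(\cdot,\psi_0)$.

We use Whitney's extension theorem ([18]; [6, Theorem 2.3.6]). A $C^2$ Whitney jet on a compact set has a $C^2$ extension that is smooth off the set. The norm of the extension is bounded by a constant times the size of the jet and of its Taylor remainder quotients.

Any two points of $\Gamma$ are joined within $\Gamma$ by a path at most $\sqrt2$ times their distance. So (6.1) bounds these quotients for the 2-jet of $h$. We obtain an extension $h^*$ of that jet with $\|h^*\|_{C^2}\le C\delta\rho(\psi_0)$.

Let $\chi_t$ be a cutoff equal to one near $\Gamma$, supported within distance $t$ of $\Gamma$, with $|\partial^\alpha\chi_t|\le Ct^{-|\alpha|}$. The 2-jet of $h-h^*$ vanishes on $\Gamma$, so $\chi_t(h-h^*)\to0$ in $C^2$ as $t\to0$. For small $t$, the function

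$$\ell=h^*+\chi_t(h-h^*)$$

is smooth, equals $h$ near $\Gamma$, and satisfies $\|\ell\|_{C^2(D)}\le C\delta\rho(\psi_0)$. Prescribe $W_n=\bar W+\ell$ at $\psi=\psi_0$. These values are positive for small $\delta$.

*Step 2. Solvability.* On each segment in $D$ parallel to $(1,1)$, equation (5.2) reads $\partial_sV=(VV_\psi)_\psi$. Its initial and Dirichlet data are smooth, positive and compatible to all orders. By the classical theory [8, Ch. V, §6 and Ch. IV, §5], such a problem has a unique solution on the whole segment. This solution is smooth up to the boundary and lies between the minimum and maximum of its data.

It remains to check smoothness across segments, including the one through the corner. Choose a smooth positive $W^\sharp$ that equals $\tilde W$ near $\Gamma$ and takes the values of Step 1. Then $W_n-W^\sharp$ solves a uniformly parabolic equation with zero data and with source

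$$\sqrt{W^\sharp}\,W^\sharp_{\psi\psi}-\partial_sW^\sharp .$$

This source vanishes to infinite order on $\Gamma$. Extend it by zero upstream of $\Gamma$, and extend $W^\sharp$ smoothly and positively.

All segments can now be started on the line $x+y=-1$, and the equation depends smoothly on the parameter $x-y$. Its linearization is invertible in parabolic Hölder spaces [8, Ch. IV, §5]. The implicit function theorem therefore gives smooth dependence on $x-y$.

Since $W_n-W^\sharp$ vanishes upstream, $W_n$ and $\tilde W$ have the same derivatives on $\Gamma$. The lemma follows from (6.1) and Step 1. ∎

### 6.3. Transformation between derivatives

Let $\bar Z=\int_0^\psi\bar V^{-1}d\psi'$. By (5.3), $\partial^\alpha\bar Z$ is bounded for $|\alpha|\ge1$. Proposition 5.2 gives

$$|Z-\bar Z|_2\le C\delta\int_0^\infty\rho\,\bar V^{-3}d\psi\le C\delta .$$

Differentiate $u(x,y,Z)=V$ and use (5.2). At $z=Z$, almost everywhere,

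$$
\begin{aligned}
&u_z=\tfrac12W_\psi,\qquad u_{zz}=\tfrac12\partial_sW,\qquad u_i=V_i-u_zZ_i,\qquad u_{iz}=\tfrac12W_{i\psi}-u_{zz}Z_i,\\
&u_{ij}=V_{ij}-u_zZ_{ij}-u_{iz}Z_j-u_{jz}Z_i-u_{zz}Z_iZ_j .
\end{aligned}
$$

The same formulas hold for $\bar u$ at $z=\bar Z$. By Proposition 5.2, (5.5), (5.6) and the bound on $Z-\bar Z$, each factor on the right is bounded and differs from its background value by $O(\delta)$.

Hence the derivatives of order at most two of $u$ at $Z$ and of $\bar u$ at $\bar Z$ differ by $O(\delta)$. Finally, $|Z-\bar Z|\le C\delta$, and the derivatives of $\bar u$ up to order three are bounded. Therefore $\|u-\bar u\|_{W^{2,\infty}(\Omega)}\le C\delta$. ∎
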